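# Two-particle cluster bounds in the reference approach to the Ising model in transverse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Ising model in a transverse field $\Gamma$ with non-negative short-range and long-range interactions, we replace the Ornstein–Zernike equation of the two-particle cluster approximation by a rigorous matrix inequality of the same structure. It holds on any lattice, around any reference system of this class, at all temperatures and Matsubara frequencies. It gives an explicit upper bound on the pair Green function at every quasimomentum. The largest error of the corresponding correlation function in space and imaginary time equals its excess in the sum rule, and is therefore known exactly. For a nearest-neighbour interaction $K$ and coordination number at most $z$, we prove that the gap obeys $\Delta^2\ge z\Delta_2^2-(z-1)\Delta_1^2$, where $\Delta_1$ and $\Delta_2$ are the gaps of one and two pseudospins. Hence the zero-temperature critical field is at most $K\sqrt{z(z-1)}$. With chains as the reference system, the bound becomes $3.41K$ for the square lattice and $5.45K$ for the cubic one.

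PACS: 05.30.-d, 75.10.Jm, 77.80.-e

## 1. Introduction

The Ising model in transverse field (IMTF) is the basic pseudospin model of hydrogen-bonded ferroelectrics [1] and of uniaxial quantum magnets. Its susceptibility, structure factor and soft mode are all determined by the pair temperature Green function. In these materials a strong short-range interaction acts together with a weak long-range one, and mean field theory is adequate only for the latter.

Levitskii, Sorokov and Baran [2] treated this situation by taking the short-range part as a reference system. They formulated the two-particle cluster approximation (TPCA) for quantum pseudospins, derived an Ornstein–Zernike type equation for the Green function and solved it explicitly. The long-range part was added in the random phase approximation (RPA). Neither the size nor the sign of the error is controlled in this scheme. As reported in Ref. [2], at low temperatures it gives a spurious return to the paraelectric phase (the anti-Curie point) and an autocorrelator $\langle S^z_\nu S^z_\nu\rangle$ well below unity.

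More accurate numbers come from the quantum cavity method on trees [3], from series expansions [4] and from Monte Carlo simulations [5]. These methods do not give rigorous bounds for a given lattice.

For $\Gamma=0$, Fisher [6] proved that the Bethe critical temperature, which is that of the TPCA, is an upper bound. His estimates concern individual correlations, so they do not bound the Fourier transform by its Bethe value at $\vec q\ne0$. For $\Gamma>0$ the transition is known to be sharp [7], and an infrared bound holds on reflection positive lattices [8]. The standard explicit condition for the paraelectric phase follows from the Lebowitz and Simon–Lieb inequalities [9]. It is the mean field condition, which reads $\Gamma>zK$ at $T=0$. It can be improved by a separate finite-cluster calculation for each lattice.

Recently Manai and Warzel [10] bounded the susceptibility matrix for interactions and longitudinal fields of any sign. For hypercubic lattices at $T=0$ their condition is $\Gamma>2zK$. The smaller thresholds of Ref. [11] rest on a decoupling, and the value quoted there for the square lattice lies below the Monte Carlo one. We know of no quantum counterpart of Fisher's theorem, and of no rigorous cluster formula for the Green function at all momenta and frequencies.

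In the present paper we obtain both. We switch on the interaction gradually and estimate the derivative of the inverse Green function. Glimm and Jaffe [12] used this idea, with the Lebowitz inequality, for the mass of the $\varphi^4$ field. The new step is to treat the two spins of each bond exactly and to determine the sign of the remainder. For the sign we use the inequality of Ding, Song and Sun [13] and the four-replica method of Ellis and Monroe [14].

Section 2 defines the model and lists the known results that we use. In Section 3 we derive the general inequalities (3.9) and (3.14) for the Green function and the gap. In Section 4 we make them explicit. The main results are the Ornstein–Zernike bound (4.4), its exact error (4.9), the gap bound (4.11) and the critical field bound (4.12).

## 2. Pseudospin system in the reference approach

We consider $N\ge2$ pseudospins with the Hamiltonian

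$$
H=-\Gamma\sum_\nu S^x_\nu-\sum_{\nu<\mu}V_{\nu\mu}S^z_\nu S^z_\mu,\qquad V_{\nu\mu}=K\pi_{\nu\mu}+J_{\nu\mu}.
\tag{2.1}
$$

Here $S^x,S^z$ are Pauli matrices, $\Gamma>0$ and $K>0$. The matrix $\pi$ is the adjacency matrix of a connected graph with coordination numbers $z_\nu\le z$. The long-range interaction $J_{\nu\mu}\ge0$ is symmetric with zero diagonal, and $J_0=\max_\nu\sum_\mu J_{\nu\mu}$. We put $\beta=1/T$.

The correlation function and the Green function are

$$
C_{\nu\mu}(\tau)=\langle e^{\tau H}S^z_\nu e^{-\tau H}S^z_\mu\rangle,\qquad
G_{\nu\mu}(\omega_n)=\int_0^\beta e^{i\omega_n\tau}C_{\nu\mu}(\tau)\,d\tau,
\tag{2.2}
$$

with $\omega_n=2\pi nT$. Thus $G(0)$ is the static susceptibility matrix. Since $H$ is real, $C_{\nu\mu}(\tau)=C_{\mu\nu}(\tau)=C_{\nu\mu}(\beta-\tau)$, and $G(\omega_n)$ is real and symmetric. It is positive definite by the Lehmann representation, because no nonzero sum $\sum_\nu f_\nu S^z_\nu$ commutes with $H$. For symmetric matrices, $X\succeq Y$ means that $X-Y$ is positive semidefinite.

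In the reference approach one chooses a reference interaction $V^0$, with Green function $G_0$, and writes

$$
G^{-1}\approx G_0^{-1}-U,\qquad U=V-V^0.
\tag{2.3}
$$

In Ref. [2], $V^0=K\pi$, and $G_0$ is calculated in the TPCA.

We shall use the path integral representation of the IMTF [7]. Time-ordered averages of the $S^z_\nu$ are moments of $\beta$-periodic paths $\sigma_\nu(\tau)=\pm1$. Their weight, relative to the measure at $V=0$, is $\exp\int_0^\beta\sum_{\nu<\mu}V_{\nu\mu}\sigma_\nu\sigma_\mu\,d\tau$.

By the Trotter formula, these moments are limits as $M\to\infty$, uniformly in the time arguments, of moments of a classical Ising ferromagnet with $M$ time slices. Its couplings are $\beta V_{\nu\mu}/M$ within a slice and $\frac12\ln\coth(\beta\Gamma/M)$ between slices. The following classical results therefore carry over.

* **Griffiths inequalities.** Pair correlations are non-negative and increase with each $V_{\nu\mu}$. They decrease with $\Gamma$.
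* **FKG inequality.** Increasing functions of the spins have non-negative covariance.
* **GHS inequality.** The polarization is concave in a longitudinal field $h\ge0$.
* **Ding–Song–Sun inequality** (Ref. [13], Corollary 1.3). In a finite Ising ferromagnet with arbitrary real fields $g$,

$$
\langle\sigma_u\sigma_v\rangle_g-\langle\sigma_u\rangle_g\langle\sigma_v\rangle_g\le\langle\sigma_u\sigma_v\rangle_0 .
\tag{2.4}
$$

Since $C_{\nu\nu}(\tau)=1-2\Gamma\langle S^x_\nu\rangle\tau+O(\tau^2)$, the Griffiths inequalities also show that $\langle S^x_\nu\rangle$ decreases with each $V_{\nu\mu}$.

## 3. Two-particle cluster inequalities

### 3.1. Problem formulation

Our aim is to turn (2.3) into an inequality and to improve it by the correlations within each bond. In this section $V$ and $V^0$ are arbitrary interactions with $0\le V^0_{\nu\mu}\le V_{\nu\mu}$. We interpolate between them by $V^s=V^0+sU$, $0\le s\le1$.

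Let $c_{\nu\mu}(s)=\langle S^z_\nu S^z_\mu\rangle_s$, so that $0\le c_{\nu\mu}(s)<1$. Choose any continuous functions $r_{\nu\mu}(s)$ with

$$
\frac{1-c_{\nu\mu}(s)}{1+c_{\nu\mu}(s)}\le r_{\nu\mu}(s)\le1 .
\tag{3.1}
$$

This requires only lower bounds on the bond correlations. We introduce the quadratic form

$$
Q_r(x,y)=\frac r2(x+y)^2-\frac1{2r}(x-y)^2
\tag{3.2}
$$

and the symmetric matrix $W_s$ defined by

$$
x\cdot W_sx=\sum_{\nu<\mu}U_{\nu\mu}\,Q_{r_{\nu\mu}(s)}(x_\nu,x_\mu).
\tag{3.3}
$$

The form $Q_r$ increases with $r$, and $Q_1(x,y)=2xy$. Hence $W_s\preceq U$, with equality for $r\equiv1$.

### 3.2. Correlations at fixed states of a two-particle cluster

Consider a finite classical Ising ferromagnet in zero field, with finite couplings $I_{ww'}\ge0$. Fix two sites $u\ne v$ and put $c=\langle\sigma_u\sigma_v\rangle$ and $r=(1-c)/(1+c)$. Let $F$ and $F'$ be real linear combinations of the spins, and write $m_w=\langle F\sigma_w\rangle$, $m'_w=\langle F'\sigma_w\rangle$. A semicolon denotes a covariance.

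The events $\sigma_u\sigma_v=\pm1$ have probabilities $(1\pm c)/2$. By spin-flip symmetry,

$$
\langle F\mid\sigma_u=1,\sigma_v=\pm1\rangle=\frac{m_u\pm m_v}{1\pm c},
$$

$$
\langle FF';\sigma_u\sigma_v\rangle=\frac{1-c^2}{2}\Big[\langle FF'\mid{+}{+}\rangle-\langle FF'\mid{+}{-}\rangle\Big].
$$

Separating the conditional means, we obtain the identity

$$
\begin{aligned}
\langle FF';\sigma_u\sigma_v\rangle={}&\frac r2(m_u+m_v)(m'_u+m'_v)-\frac1{2r}(m_u-m_v)(m'_u-m'_v)\\
&-\frac{1-c^2}{2}\,R(F,F'),
\end{aligned}
\tag{3.4}
$$

where

$$
R(F,F')=\mathrm{Cov}(F,F'\mid{+}{-})-\mathrm{Cov}(F,F'\mid{+}{+}).
$$

We now prove two properties of this remainder:

$$
R(F,F)\ge0\ \text{ for every }F,\qquad R(\sigma_a,\sigma_b)\ge0\ \text{ for all sites }a,b.
\tag{3.5}
$$

*The first inequality.* Adding multiples of $\sigma_u$ and $\sigma_v$ to $F$ does not change $R(F,F)$. Since $c<1$, we may therefore assume that $m_u=m_v=0$.

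Apply (2.4) to the measure reweighted by $e^{\varepsilon F}$. The averages of $\sigma_u$ and $\sigma_v$ are odd in $\varepsilon$ and have no linear terms, so they are $O(\varepsilon^3)$. Thus (2.4) reads

$$
c+\tfrac12\varepsilon^2\langle F^2;\sigma_u\sigma_v\rangle+O(\varepsilon^4)\le c .
$$

Hence $\langle F^2;\sigma_u\sigma_v\rangle\le0$. By (3.4) with $m_u=m_v=0$, this means $R(F,F)\ge0$.

*The second inequality.* If $a$ or $b$ belongs to $\{u,v\}$, both covariances vanish. Otherwise we follow the method of Ref. [14]. Under the conditions $(+,\pm)$ the remaining spins feel the fields $I_{wu}\pm I_{wv}$. Take independent replicas $\sigma^1,\sigma^2$ with the condition $(+,+)$ and $\sigma^3,\sigma^4$ with $(+,-)$. At each site make the orthogonal transformation

$$
\begin{aligned}
\xi^0&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&\xi^1&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
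\xi^2&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&\xi^3&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
\end{aligned}
$$

The exponent of the joint weight becomes

$$
\sum_{w<w'}I_{ww'}\sum_{i=0}^3\xi^i_w\xi^i_{w'}+2\sum_w\big(I_{wu}\xi^0_w+I_{wv}\xi^1_w\big),
$$

a polynomial with non-negative coefficients.

The uniform single-site measure is invariant under the replica permutations $(12)(34)$ and $(13)(24)$ and under the flip of all four spins. These generate all sign changes of an even number of the $\xi^i$. A single-site monomial therefore has zero mean unless its four exponents have the same parity. In that case it is non-negative, because

$$
\xi^0\xi^1\xi^2\xi^3=\tfrac14(\sigma^1\sigma^2-\sigma^3\sigma^4)^2 .
$$

Expanding the exponential, we see that every monomial in the variables $\xi^i_w$ has a non-negative average. Finally,

$$
\xi^2_a\xi^3_b+\xi^3_a\xi^2_b=\tfrac12\big[(\sigma^3_a-\sigma^4_a)(\sigma^3_b-\sigma^4_b)-(\sigma^1_a-\sigma^2_a)(\sigma^1_b-\sigma^2_b)\big],
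$$

and the average of this expression is $R(\sigma_a,\sigma_b)$. This proves (3.5).

### 3.3. Ornstein–Zernike type inequality for the pair Green function

We apply (3.4) and the first inequality (3.5) to the Trotter ferromagnet with interaction $V^s$. We take $u=(\nu,\tau)$ and $v=(\mu,\tau)$, and let $F$ be the Riemann sum for

$$
F=\sum_\lambda f_\lambda\int_0^\beta\sigma_\lambda(\tau')\cos\omega_n\tau'\,d\tau',
$$

where $f$ is any real vector. The resulting inequality contains only two- and four-point functions, so it passes to the limit $M\to\infty$.

Put $x=G_s(\omega_n)f$. In the limit,

$$
\langle F\sigma_\nu(\tau)\rangle=x_\nu\cos\omega_n\tau,\qquad
\langle F^2\rangle=f\cdot G_sf\int_0^\beta\cos^2\omega_n\tau\,d\tau .
\tag{3.6}
$$

Using (3.1) and the monotonicity of $Q_r$ in $r$, we get

$$
\langle F^2;\sigma_\nu(\tau)\sigma_\mu(\tau)\rangle\le Q_{r_{\nu\mu}(s)}(x_\nu,x_\mu)\cos^2\omega_n\tau .
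\tag{3.7}
$$

On the other hand, differentiation of the path weight gives

$$
\partial_s\langle F^2\rangle=\sum_{\nu<\mu}U_{\nu\mu}\int_0^\beta\langle F^2;\sigma_\nu(\tau)\sigma_\mu(\tau)\rangle\,d\tau .
$$

The integrals of $\cos^2\omega_n\tau$ cancel, and we find $f\cdot(\partial_sG_s)f\le x\cdot W_sx$. Since $G_s$ is invertible, this is equivalent to

$$
\partial_sG_s^{-1}\succeq-W_s .
\tag{3.8}
$$

Integrating over $s$, we conclude that at every temperature and every Matsubara frequency

$$
\boxed{\;G(\omega_n)^{-1}\succeq G_0(\omega_n)^{-1}-\int_0^1W_s\,ds\;}
\tag{3.9}
$$

No smallness of $U$ has been assumed. For $r\equiv1$, (3.9) shows that the RPA (2.3), with the exact reference function, bounds $G$ from above whenever the right-hand side of (2.3) is positive definite. Any positive lower bound on the bond correlations improves it.

### 3.4. Inequality for the gap

Let now $T=0$, and let the graph of $V$ be connected. The Hamiltonian commutes with the parity $\prod_\nu S^x_\nu$. By the Perron–Frobenius theorem in the $S^z$ basis, the ground state $\psi_0$ is unique, strictly positive and even.

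In the $S^x$ basis the off-diagonal elements of $H$ are also non-positive, and for $s>0$ the matrix is irreducible in each parity sector. Hence the lowest odd state $\psi_1$ is nondegenerate. Both $\psi_0$ and $\psi_1$ can be taken positive in their sectors, and then

$$
\varphi_\nu=\langle\psi_0|S^z_\nu|\psi_1\rangle>0 .
$$

The difference $\delta(s)>0$ between the lowest odd and even levels is continuous on $[0,1]$ and smooth for $s>0$.

We first check that $\delta$ is the full spectral gap $\Delta$, by the argument of Simon [15]. A real normalized eigenvector with excitation energy $\Delta$ can be written as $p(\sigma)\psi_0$. Let $P=\sum_\nu\sigma_\nu$ and $\kappa=\max|p|$. Both functions $\kappa P\pm p$ are increasing. Apply the FKG inequality to $\kappa P\pm p$ at time $0$ and $\kappa P\mp p$ at time $t$, and add the two results:

$$
e^{-\Delta t}=\langle p(0);p(t)\rangle\le\kappa^2\langle P(0)P(t)\rangle\le\mathrm{const}\cdot e^{-\delta t}.
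$$

So $\Delta\ge\delta$. The converse is trivial, and $\Delta=\delta$.

Next we use (3.4) with the second inequality (3.5). We take $a=(\lambda,t)$, $b=(\lambda,-t)$, $u=(\nu,0)$ and $v=(\mu,0)$. After the limits $M\to\infty$ and $\beta\to\infty$,

$$
\langle\sigma_a\sigma_b;\sigma_u\sigma_v\rangle\le Q_{r_{\nu\mu}}\big(C_{\lambda\nu}(t),C_{\lambda\mu}(t)\big).
\tag{3.10}
$$

The vector $S^z_\lambda\psi_0$ is odd, so as $t\to\infty$ its imaginary-time evolution is dominated by $\psi_1$. In particular, $C_{\lambda\nu}(t)\sim\varphi_\lambda\varphi_\nu e^{-\Delta t}$. Dividing (3.10) by $\varphi_\lambda^2e^{-2\Delta t}$ and letting $t\to\infty$, we obtain

$$
\langle\psi_1|S^z_\nu S^z_\mu|\psi_1\rangle-\langle\psi_0|S^z_\nu S^z_\mu|\psi_0\rangle\le Q_{r_{\nu\mu}}(\varphi_\nu,\varphi_\mu)\le r_{\nu\mu}(\varphi_\nu^2+\varphi_\mu^2).
$$

The Hellmann–Feynman formula now gives

$$
-\partial_s\Delta\le w(s)\,|\varphi|^2,\qquad w(s)=\max_\nu\sum_\mu U_{\nu\mu}r_{\nu\mu}(s).
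\tag{3.11}
$$

To estimate $|\varphi|^2$ we use the double commutator sum rule. For $S_f=\sum_\nu f_\nu S^z_\nu$ and ground state energy $E_0$, it reads

$$
\langle\psi_0|S_f(H-E_0)S_f|\psi_0\rangle=2\Gamma\sum_\nu f_\nu^2\langle S^x_\nu\rangle .
\tag{3.12}
$$

For $f=\varphi$, the state $\psi_1$ alone contributes $\Delta|\varphi|^4$ to the left-hand side. Hence, for any continuous $\eta(s)\ge\max_\nu\langle S^x_\nu\rangle_s$,

$$
\Delta\,|\varphi|^2\le2\Gamma\eta(s).
\tag{3.13}
$$

By (3.11) and (3.13), $-\partial_s\Delta^2\le4\Gamma\eta(s)w(s)$. Therefore

$$
\boxed{\;\Delta^2\ge\Delta_0^2-4\Gamma\int_0^1\eta(s)\,w(s)\,ds\;}
\tag{3.14}
$$

where $\Delta_0$ is the gap of the reference system.

## 4. Ising model in transverse field

### 4.1. Pair Green function. General results

We apply (3.9) twice. First we go from $V=0$ to $K\pi$, and then from $K\pi$ to $K\pi+J$. For free pseudospins

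$$
G_0(\omega_n)=\frac{4\Gamma\eta_1}{\omega_n^2+4\Gamma^2}\,\mathbb 1,\qquad\eta_1=\tanh\beta\Gamma .
$$

An isolated pair with interaction $k$ has the levels $\pm k$ and $\pm L_k$, where $L_k=\sqrt{k^2+4\Gamma^2}$. Its correlation is

$$
c_2(k)=\frac{(k/L_k)\sinh\beta L_k+\sinh\beta k}{\cosh\beta L_k+\cosh\beta k}.
\tag{4.1}
$$

By the Griffiths inequalities, a bond of strength $k$ in the lattice has correlation at least $c_2(k)$. So in the first step we may take $r(s)=\rho(sK)$, where $\rho=(1-c_2)/(1+c_2)$. In the second step we take $r=1$. Define

$$
A=\int_0^K\rho(k)\,dk,\qquad B=\int_0^K\frac{dk}{\rho(k)},\qquad a=\frac{B+A}2,\qquad b=\frac{B-A}2 .
\tag{4.2}
$$

Then $A<K<B$, and (3.9) gives, on any graph,

$$
G(\omega_n)^{-1}\succeq\frac{\omega_n^2+4\Gamma^2}{4\Gamma\eta_1}\,\mathbb 1+b\,\mathrm{diag}(z_\nu)-a\pi-J .
\tag{4.3}
$$

The term with $b$ plays the role of the Onsager reaction field.

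On a periodic Bravais lattice with translation invariant interactions, all the matrices are diagonal in $\vec q$. As in Ref. [2], let $\Theta(\vec q)=1-\pi(\vec q)/z$. Whenever the denominator is positive, we have

$$
\boxed{\;G(\vec q,\omega_n)\le G^*(\vec q,\omega_n)\equiv\frac{4\Gamma\eta_1}{\omega_n^2+E^2(\vec q)}\;}
\tag{4.4}
$$

with

$$
E^2(\vec q)=4\Gamma\eta_1\big[\Gamma\coth\beta\Gamma-zA+za\,\Theta(\vec q)-J(\vec q)\big].
$$

Since $A<K<B$, this bound is strictly smaller than the RPA around free pseudospins, for all $\vec q$ and $\omega_n$ at which the latter is positive.

The integrals (4.2) are elementary in two limits. At $T=0$ we have $\rho=(L_k-k)^2/4\Gamma^2$. With $L=L_K$,

$$
a=K+\frac{K^3}{6\Gamma^2},\qquad b=\frac{L^3-8\Gamma^3}{6\Gamma^2},\qquad A=a-b.
\tag{4.5}
$$

For $\Gamma\to0$ we have $\rho=e^{-2\beta k}$. With $t=\tanh\beta K$, the static bound becomes

$$
G(\vec q,0)^{-1}\ge T\left[\frac{1-(z-1)t}{1+t}+\frac{zt}{1-t^2}\,\Theta(\vec q)\right]-J(\vec q).
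\tag{4.6}
$$

The right-hand side is exactly the paraelectric solution of the Ornstein–Zernike equation of Ref. [2] at $\Gamma=0$. In the classical limit that solution is thus a rigorous bound at every $\vec q$.

For $\Gamma\to0$, $\omega_n=0$ and $J=0$, (4.3) is an equality on every tree. Indeed, the two ends of a bond then separate the tree, so that $R=0$ in (3.4) and $c=c_2$.

### 4.2. Thermodynamics and pair distribution functions in the paraelectric phase

On any graph, the largest eigenvalue of $a\pi-b\,\mathrm{diag}(z_\nu)$ is at most $zA$. This follows from $Q_r(x,y)\le r(x^2+y^2)$. Suppose that

$$
D\equiv\Gamma\coth\beta\Gamma-zA-J_0>0 .
\tag{4.7}
$$

Then (4.3) bounds the susceptibility per site by $1/D$, uniformly in $N$. By the GHS inequality, the polarization in a field $h>0$ is at most $h/D$. Hence there is no spontaneous polarization in the region (4.7).

At $\Gamma=J_0=0$, (4.7) is Fisher's condition $(z-1)\tanh\beta K<1$. At every $\Gamma$ and $T$ it strictly extends the mean field condition, which has $K$ in place of $A$. Since it is a sufficient condition for the paraelectric phase, it cannot produce a spurious anti-Curie point.

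The definite sign in (4.4) also allows us to find the error exactly. Consider a periodic lattice in the region (4.7), so that $E^2(\vec q)>0$ for all $\vec q$. The correlation function corresponding to $G^*$ is

$$
C^*(\vec x,\tau)=\frac1N\sum_{\vec q}e^{i\vec q\cdot\vec x}\,\frac{2\Gamma\eta_1}{E(\vec q)}\,\frac{\cosh[E(\vec q)(\beta/2-\tau)]}{\sinh[\beta E(\vec q)/2]} .
\tag{4.8}
$$

The difference

$$
C^*(\vec x,\tau)-C(\vec x,\tau)=\frac TN\sum_{\vec q,n}e^{i\vec q\cdot\vec x-i\omega_n\tau}\big[G^*-G\big](\vec q,\omega_n)
$$

is a convergent Fourier series with non-negative coefficients. Its modulus is therefore largest at $\vec x=0$, $\tau=0$. At that point the exact value is known, $C=\langle(S^z)^2\rangle=1$. Consequently

$$
\boxed{\;\max_{\vec x,\tau}\big|C^*-C\big|=\frac TN\sum_{\vec q,n}\big|G^*-G\big|=\epsilon\;}
\tag{4.9}
$$

where

$$
\epsilon=\frac1N\sum_{\vec q}\frac{2\Gamma\eta_1}{E(\vec q)}\coth\frac{\beta E(\vec q)}2-1 .
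$$

The exact correlation function thus lies within the explicit distance $\epsilon$ of (4.8), at all separations and imaginary times, throughout the region (4.7).

The same argument applies to the RPA, which corresponds to $a=K$, $b=0$. For comparison, take a large hypercubic lattice with $J=0$, and use $N^{-1}\sum\pi(\vec q)=0$ and $N^{-1}\sum\pi(\vec q)^2=z$. At $T=0$, expansion in $K$ gives

$$
\epsilon=\frac{zK^2}{8\Gamma^2}+O(K^3),
$$

which is one third of the RPA error. At $\Gamma\to0$ it gives $\epsilon=O(t^4)$, against an error of order $t^2$ in the RPA.

### 4.3. Dynamics in the paraelectric phase. Soft mode and critical field

We now apply (3.14) in the same two steps. The ground state of an isolated pair has $\langle S^x\rangle=2\Gamma/L_k$. Every site belongs to at least one bond, and $\langle S^x_\nu\rangle$ decreases when interactions are added. So in the first step, with $k=sK$, we may take $\eta=2\Gamma/L_k$ and $w\le zK\rho(k)$.

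The integrand is then a total derivative:

$$
4\Gamma\,\frac{2\Gamma}{L_k}\,\rho(k)=\frac{2(L_k-k)^2}{L_k}=-\frac{d}{dk}(L_k-k)^2 .
\tag{4.10}
$$

In the second step $\eta=2\Gamma/L$ and $w=J_0$. Let $\Delta_1=2\Gamma$ and $\Delta_2=L-K$ be the gaps of one pseudospin and of the two-particle cluster. For every finite connected graph with coordination numbers at most $z$, we obtain

$$
\boxed{\;\Delta^2\ge z\Delta_2^2-(z-1)\Delta_1^2-\frac{8\Gamma^2}{L}\,J_0\;}
\tag{4.11}
$$

The weights $z$ and $1-z$ are those with which the two- and one-particle clusters enter the TPCA. For the squared gap, this combination is therefore a rigorous lower bound.

For $J=0$, (4.11) is an equality for a single pair. On hypercubic lattices it is exact through second order in $K$. Indeed, the perturbation series [4] is

$$
\Delta=2\Gamma-zK-\frac{z(z-2)K^2}{4\Gamma}+O(K^3),
$$

so both sides of (4.11) equal $4\Gamma^2-4z\Gamma K+2zK^2+O(K^3)$.

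By (3.12) and the Lehmann representation, the ground state susceptibility per site is at most $4\Gamma/\Delta^2$. The ground state is thus paraelectric whenever the right-hand side of (4.11) is positive.

For $J=0$, since $4\Gamma^2=(L-K)(L+K)$, this condition reduces to $L>(2z-1)K$, that is, to $\Gamma^2>z(z-1)K^2$. Hence the zero-temperature critical field of any lattice with coordination numbers at most $z$ satisfies

$$
\boxed{\;\Gamma_c\le K\sqrt{z(z-1)}\;}
\tag{4.12}
$$

A better reference system improves the bound. On a periodic hypercubic lattice, take for $V^0$ the decoupled chains along one axis. For $\Gamma>K$, in the limit of long chains, the exact solution [16] gives $\Delta_0=2(\Gamma-K)$ and

$$
\langle S^x\rangle=\sum_{n\ge0}(1-2n)\binom{1/2}{n}^2\Big(\frac K\Gamma\Big)^{2n}\le1-\frac{K^2}{4\Gamma^2}.
$$

We use this value for $\eta$, with $r=\rho(sK)$ for the remaining $z-2$ bonds at each site and $r=1$ for $J$. Then (3.14) yields, as the sides of the lattice tend to infinity,

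$$
\liminf\Delta^2\ge4(\Gamma-K)^2-4\Gamma\Big(1-\frac{K^2}{4\Gamma^2}\Big)\big[(z-2)A+J_0\big],
\tag{4.13}
$$

where $A$ is given by (4.5). For $z=2$ this covers the chain with a long-range interaction considered in Ref. [2].

Since $L^3\ge8\Gamma^3+3\Gamma K^2$, we have $A\le K-K^2/2\Gamma+K^3/6\Gamma^2$. Put $K=1$ and $J_0=0$.

* For $z=4$ and $\Gamma=3.41$, the right-hand side of (4.13) exceeds $4(5.808-5.791)>0$.
* For $z=6$ and $\Gamma=5.45$, it exceeds $4(19.80-19.76)>0$.

Larger fields are covered by the Griffiths inequalities. The results are collected in Table 1. For each lattice, the best of the bounds removes more than 60% of the difference between the mean field and Monte Carlo values.

**Table 1.** Zero-temperature critical field $\Gamma_c/K$ at $J=0$. The bounds are rounded upwards.

| Lattice | Mean field | Bound (4.12) | Bound from (4.13) | Monte Carlo [5] |
|---|---|---|---|---|
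| honeycomb | 3 | 2.450 | – | 2.133 |
| square | 4 | 3.465 | 3.41 | 3.044 |
| simple cubic | 6 | 5.478 | 5.45 | 5.158 |

Our results concern the longitudinal Green function and the gap of the IMTF with non-negative interactions in zero longitudinal field. For $\Gamma>0$ the function (4.4) differs from the TPCA solution of Ref. [2], which cannot be an upper bound where its autocorrelator is below unity. The ordered phase, the transverse Green functions and the shape of the spectral density above the gap are not treated here.
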